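\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Exact Anticipating, Complete and Lag Synchronizations of Identical Chua's Circuits without Delay, and the Largest Attainable Time Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that identical RC phase-shift network based Chua's circuits can be synchronized with a prescribed lead or lag and zero asymptotic error, using no delay, filter, clock or parameter mismatch. The coupling is one wire with a state-controlled switch, and convergence is global and exponential. A chain of $N$ responses attains every shift below $NT$, where $T$ is the longest stay of the drive in one linear region of its diode. At the published parameter values $T\ge\pi/1.2>2.61$, over ten times the approximate lead first reported for this circuit. Conversely, apart from a tangency in the longest stay, no memoryless semialgebraic coupling of $N$ identical responses to a chaotic drive has a linearly stable exact shift above $NT$.
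\end{abstract}

\maketitle

{\bfseries One chaotic circuit can run ahead of or behind another even when nothing in the coupling stores the past. The known autonomous ways of arranging this distort the waveform. For Chua's circuit the distortion can be removed altogether. While the drive stays in one linear region, its future and past states are weighted sums of its present voltages and current. It is enough to correct the response during those intervals and let it run freely otherwise. We show that such intervals recur and that the correction succeeds from every initial state. Once the drive crosses a break point, however, its states before and after the crossing obey no algebraic relation. The longest stay in a linear region therefore sets the shift that each response can contribute.}

\section{INTRODUCTION}

Besides complete synchronization~\cite{pecora}, coupled chaotic systems display lag~\cite{rosenblum} and anticipating~\cite{voss00} synchronizations, in which the response approaches $X(t+\tau)$, a shifted copy of the drive $X(t)$. Exact shifts are normally obtained with a delay line, and cascades lengthen them~\cite{voss01}. Distributing the delay generally leaves only approximate anticipation~\cite{ortiz}.

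Several methods avoid the delay line. Intentional parameter mismatch and related couplings~\cite{corron,blakely08}, chains of oscillators~\cite{blakely09} and low-dimensional filters~\cite{pyr17} give approximate shifts. Pyragien\.e and Pyragas~\cite{pyr15} obtain long-term anticipation without delay terms, but need a clock that periodically switches the parameters of two responses. Srinivasan \textit{et al.}~\cite{srini12} dispensed with both delay and mismatch by tapping an RC ladder inside Chua's circuit. They found a lead of $0.25$ with similarity function $S^2\approx0.024$ and a lag of $0.078$ with $S^2\approx0.004$. Feedback coupling of two such circuits later gave shifts up to $0.32$, which hold only on average~\cite{srini16}.

Here we make these synchronizations exact, so that $S^2=0$, and prove their global stability (Theorem~\ref{main}). We then prove a matching limit on the shift for every memoryless semialgebraic coupling (Theorem~\ref{limit}). To our knowledge, neither result has been obtained before.

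Several ingredients are borrowed. Sporadic driving~\cite{stojanovski}, state-dependent uncoupling~\cite{schroder} and transmission of a single weighted sum~\cite{peng} are known tools for complete synchronization. Our stability estimate uses high-gain scaling~\cite{gauthier} and the balance between overshoot and decay familiar from switching control~\cite{pait}. The residence bound is in the spirit of frequency-domain and Wirtinger-type bounds on periods~\cite{garber,perov}. The converse rests on a theorem of Ax~\cite{ax}.

Section II describes the circuit. Section III establishes two properties of the free drive. Section IV treats the coupled circuits, and Sec.~V summarizes the results.

\section{CIRCUIT REALIZATION}

\subsection{Circuit Design}

Each unit is the circuit of Ref.~\cite{srini12}: an LC tank joined to a Chua's diode through three RC sections. Summing amplifiers form weighted sums of the five drive variables, and comparators decide whether one of these sums is connected to the transmission wire. When it is, the response subtracts a weighted sum of its own variables and injects the difference as a current at its diode node. Otherwise no current is injected. The coupling contains no capacitor or inductor.

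\subsection{Circuit Equations}

With an injected current $I$, the normalized equations for $X=(x,y,z,\omega,h)$ are
\begin{equation}
\begin{gathered}
\dot x=\alpha(\omega-2x+y),\qquad \dot y=\alpha(x-2y+z),\qquad
\dot z=\alpha[y-z-g(z)+I],\\
\dot\omega=x-\omega+h,\qquad \dot h=-\beta\omega ,
\end{gathered}\label{circuit}
\end{equation}
where $g(z)=az+\delta w$, $\delta=b-a$ and $w=z-\frac12(|z+1|-|z-1|)$. We assume $\alpha,\beta>0$ and $a,b\ne-1/3$. Double-band chaos is reported in Ref.~\cite{srini12} at
\begin{equation}
\alpha=21.2765,\quad \beta=2.0672,\quad a=-0.462,\quad b=-0.25,\label{values}
\end{equation}
where one time unit is $61\,\mu$s. For $I=0$ we write $\dot X=F(X)$, with flow $\phi_t$.

Put $q=-h/\beta$. Whatever $I$ is, the derivatives $q_i=q^{(i)}$, $i\le4$, are the linear coordinates
\begin{equation}
\begin{gathered}
q_0=-h/\beta,\qquad q_1=\omega,\qquad q_2=x-\omega+h,\qquad
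q_3=\alpha(\omega-2x+y)-q_2-\beta q_1,\\
q_4=\alpha^2(5x-4y+z-2\omega)+(\alpha-\beta)q_2-q_3 .
\end{gathered}\label{coords}
\end{equation}
With $D=d/dt$, Eq.~(\ref{circuit}) becomes
\begin{equation}
z=P(D)q,\qquad Q(D)q+g(z)=I,\label{scalar}
\end{equation}
where, writing $p=s/\alpha$,
\begin{align*}
P(s)&=(s^2+\beta)(3+4p+p^2)+s(1+3p+p^2),\\
Q(s)&=(s^2+\beta)(1+6p+5p^2+p^3)+s(3p+4p^2+p^3).
\end{align*}
These polynomials are coprime. Indeed, at a common root, $q=e^{st}$ would give successively $z=y=x=\omega=h=0$.

In the regions $\mathcal R_0=\{|z|<1\}$ and $\mathcal R_\pm=\{\pm z>1\}$ we have $F(X)=A_j(X-O_j)$, with affine flow
\begin{equation}
L_j^t(X)=O_j+e^{A_jt}(X-O_j).
\end{equation}
The eigenvalues of $A_0$ are the roots of $\chi_a=Q+aP$, and those of $A_+=A_-$ are the roots of $\chi_b=Q+bP$. Here $O_0=0$, and $O_\pm$ has $z=\pm\delta/(b+1/3)$. Since $a\ne-1/3$, no $O_j$ lies on a plane bounding $\mathcal R_j$.

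\section{DYNAMICS OF THE DRIVE CIRCUIT}

\subsection{Residence in the linear regions}

For real $\tau$ let
\[
G_j(\tau)=\{X:\ L_j^t(X)\in\mathcal R_j\ \text{for all $t$ between $0$ and $\tau$, inclusive}\},\qquad G(\tau)=\bigcup_jG_j(\tau).
\]
The three sets $G_j(\tau)$ are disjoint, open and convex, and
\begin{equation}
\phi_\tau=L_j^\tau\quad\text{on }G_j(\tau).\label{affine}
\end{equation}

Call a bounded forward trajectory \emph{$\tau$-recurrent} if there are a compact set $\Gamma\subset G(\tau)$ and $\rho>0$ such that the time spent in $\Gamma$ during $[s,t]$ is at least $\rho(t-s)-o(t)$, uniformly in $0\le s\le t$. The sign of $\tau$ is immaterial, because $\phi_\tau$ maps $G(\tau)$ onto $G(-\tau)$.

For a compact invariant set $\Lambda$, let $T(\Lambda)$ be the supremum of the durations of trajectory segments in $\Lambda$ that lie in one region $\mathcal R_j$. Define $\overline T(\Lambda)$ in the same way using the closed regions. Then $T\le\overline T$. Equality holds unless the longest segments touch a plane $z=\pm1$ tangentially between their ends.

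\begin{lemma}\label{res}
(i) Suppose that the time averages of continuous functions along a bounded trajectory are given by an invariant probability measure with support $\Lambda$. Then the trajectory is $\tau$-recurrent for $|\tau|<T(\Lambda)$.

(ii) At the values (\ref{values}), every bounded trajectory is $\tau$-recurrent for $|\tau|<\pi/1.2$. Here $\Gamma$ and $\rho$ depend only on $\tau$ and a bound for the trajectory, and $o(t)$ can be replaced by a constant.
\end{lemma}

\pf (i) The open set $G(\tau)$ meets $\Lambda$. Hence some continuous $\psi$ with $0\le\psi\le1$ and compact support $\Gamma\subset G(\tau)$ has mean $\rho>0$. Now use $\int_0^t\psi=\rho t+o(t)$.

(ii) Along a bounded trajectory $q,\dots,q^{(5)}$ are bounded and Lipschitz. For real polynomials $U,W$ of degree at most six, integration by parts gives
\begin{equation}
\int_0^tU(D)q\;W(D)q=\sum_jc_j\int_0^t(q^{(j)})^2+O(1),
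\quad\text{where}\quad \sum_jc_j\Omega^{2j}=\mathrm{Re}[U(i\Omega)W(-i\Omega)].\label{parts}
\end{equation}
Equation (\ref{scalar}) gives $\chi_a(D)q=-\delta w$. Also $\dot w\dot z=\dot w^2$ and $w\dot z=w\dot w$ almost everywhere. Thus the integrand
$\delta^2(1.44w^2-\dot w^2)-0.16\,\delta w\dot w$
corresponds under (\ref{parts}) to
\[
\Theta=1.44|\chi_a|^2+\delta\,\Omega^2\,\mathrm{Re}(\chi_a\overline P)+0.16\,\Omega\,\mathrm{Im}(\chi_a\overline P),
\]
with $\chi_a$ and $P$ evaluated at $i\Omega$. At the values (\ref{values}), after rounding,
\begin{align*}
\chi_a&=-0.797939-0.058597s-0.289419s^2+0.203175s^3+0.0101284s^4+0.000103824s^5,\\
P&=6.2016+1.388635s+3.145567s^2+0.190210s^3+0.00220902s^4 .
\end{align*}
Multiplying out, with $v=\Omega^2$,
\[
\Theta=0.91686-1.59010v+0.76631v^2-0.06074v^3+0.00188v^4+6.1\times10^{-7}v^5 .
\]
The first five coefficients are accurate to $10^{-4}$ and the last to $10^{-8}$. Compare this with
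\[
(0.955-0.833v+0.037v^2)^2=0.912025-1.59103v+0.764559v^2-0.061642v^3+0.001369v^4 .
\]
Every coefficient of $\Theta$ is larger, the first five by more than $4\times10^{-4}$. Hence $\Theta>0$ for all real $\Omega$. In particular, $\chi_a$ has no root on the imaginary axis.

Factor $\Theta=|H(i\Omega)|^2$ with $H$ a real polynomial and apply (\ref{parts}) to $(H(D)q)^2$. Since $\int_0^t w\dot w=O(1)$, we obtain
\begin{equation}
\int_0^t(1.44w^2-\dot w^2)\ge-\mathrm{const}.\label{iqc}
\end{equation}

Take $0<\tau<\pi/1.2$ and suppose that the trajectory never enters $G(\tau)$. Then each excursion into $|z|>1$ lasts at most $\tau$, and $w$ vanishes at its ends. Wirtinger's inequality gives $\int\dot w^2\ge(\pi/\tau)^2\int w^2$ on each complete excursion. As $(\pi/\tau)^2>1.44$, Eq.~(\ref{iqc}) forces $\int_0^\infty w^2<\infty$. Since $w$ is Lipschitz, $w\to0$.

Every limiting trajectory is then a solution of $\chi_a(D)q=0$ that is bounded on the whole line, hence zero. So $X(t)\to0$. This is a contradiction, because the origin lies in the open set $G_0(\tau)$.

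Finally, the states whose forward trajectories stay in a given closed ball form a compact, forward invariant set. Each has a neighborhood that spends some fixed time interval in a compact subset of $G(\tau)$. A finite cover yields $\Gamma$, $\eta>0$ and $t_*$ such that every such trajectory spends time at least $\eta$ in $\Gamma$ during every window of length $t_*$. The case $\tau=0$ follows from $G(\tau)\subset G(0)$. \eop

\subsection{Independence of successive linear pieces}

This subsection is needed only for the converse. Call the circuit \emph{nonresonant} if the five roots of $\chi_a$ are linearly independent over $\mathbb Q$, the same holds for $\chi_b$, and the two rational spans meet in dimension at most one.

\begin{lemma}\label{nr}
The circuit is nonresonant at the values (\ref{values}). For any $\alpha,\beta>0$ it is nonresonant for Lebesgue almost all $(a,b)$.
\end{lemma}

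\pf Suppose that both quintics are irreducible over a field containing the parameters, and that their root sums $-1-\alpha(5+a)$ and $-1-\alpha(5+b)$ are nonzero. The Galois group then induces a 5-cycle on each set of roots. The only proper nonzero subspaces of $\mathbb Q^5$ invariant under a 5-cycle are the constant vectors and the vectors of sum zero. The space of linear relations among five roots is invariant and contains neither, so it is zero.

The intersection of the two spans is also Galois invariant. If its dimension exceeds one, the spaces $\Delta_a,\Delta_b$ spanned by differences of roots must therefore coincide. So it suffices to check irreducibility and $\Delta_a\ne\Delta_b$.

Let $\mathbb K$ be the algebraic closure of $\mathbb Q(\alpha,\beta)$. Almost all pairs $a,b$ are algebraically independent over $\mathbb K$. Since $P,Q$ are coprime, Gauss's lemma makes both quintics irreducible over $\mathbb K(a,b)$. If $\Delta_a=\Delta_b$, the differences of roots are algebraic over both $\mathbb K(a)$ and $\mathbb K(b)$, so they lie in $\mathbb K$. The roots then lie in $\mathbb K(a,b)$, a contradiction.

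For the rational values (\ref{values}), reduction in the variable $p$ gives, up to nonzero constants,
\[
\begin{array}{lll}
\text{mod }11:\ &\chi_a\equiv p^5-2p^4+4p^3+2p+4,\quad&\chi_b\equiv(p+5)(p^4+p^3-3p^2+2p-2),\\
\text{mod }13:\ &&\chi_b\equiv2p^5+2p^4-p^3+2p^2+3p-1,\\
\text{mod }17:\ &\chi_a\equiv p(6p^4+p^3+4p^2+p-1).&
\end{array}
\]
In the respective finite fields, the two unfactored quintics have no root and the two quartics are irreducible. Thus neither $\chi_a$ nor $\chi_b$ has a rational factor of degree one or two. By Dedekind's theorem, a Frobenius element at $11$ fixes no root of $\chi_a$ and one root of $\chi_b$. Its traces on $\Delta_a$ and $\Delta_b$ are $-1$ and $0$, so these spaces differ. \eop

Consider a finite trajectory segment whose only contacts with $z=\pm1$ are transversal crossings at interior times $t_1<\dots<t_n$. On its $i$th piece, $0\le i\le n$, write
\[
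\phi_t(X)=L_{j_i}^t(C_i),\qquad C_i\in\mathbb R^5 .
\]
For $X$ in a small ball, the $t_i$ and the integration constants $C_i$ are analytic functions of $X$, and $C_0$ is a coordinate system.

\begin{lemma}\label{indep}
For a nonresonant circuit, the $5(n+1)$ components of $C_0,\dots,C_n$ are algebraically independent over $\mathbb C$.
\end{lemma}

\pf We use Ax's theorem~\cite[Theorem 3]{ax}. If complex-valued analytic functions $f_1,\dots,f_M$ on a ball are linearly independent over $\mathbb Q$ modulo constants, then $\mathbb C(f,e^f)$ has transcendence degree at least $M+\mathrm{rank}(df_1,\dots,df_M)$. Consequently, if the $f_i$ are functions of $Y=(Y_1,\dots,Y_d)$ and $dY$ has rank $d$, then
\begin{equation}
\mathrm{trdeg}_{\mathbb C}\,\mathbb C(Y,f,e^f)\ge M+d.\label{axeq}
\end{equation}
Indeed, adjoining a function that raises the rank also raises the transcendence degree.

\emph{Modal coordinates.} In $\mathcal R_j$ choose complex affine coordinates $\xi_k$ with $\dot\xi_k=\lambda_k\xi_k$ and $\sum_k\xi_k=z-z(O_j)$. This is possible because $P(\lambda_k)\ne0$. On a plane $z=\pm1$ they have two properties.

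(a) The only affine relation among the five coordinates of an adjacent region is $\sum_k\xi_k=\zeta$, where $\zeta\ne0$. In particular, no nonempty subsum vanishes identically.

(b) The ten coordinates of the two adjacent regions are nonconstant and pairwise nonproportional.

Only the comparison between different regions in (b) needs proof. We have $\xi_k=\lambda_k^{-1}d\xi_k(F)$, and the values of $F$ on the plane span $\mathbb R^5$. Proportionality would therefore give a common left eigenvector of $A_0$ and $A_+$. Its two eigenvalues differ, since $\chi_a,\chi_b$ are coprime. The matrices differ only in their $zz$ entry, so this eigenvector would be $dz$. That is impossible because $\dot z$ involves $y$.

Let $X_i$ be the $i$th crossing point. It has four free coordinates and fills an open subset of its plane. Let $u_{ik}$ and $v_{ik}$ be its modal coordinates in the regions before and after the crossing. Write $\lambda_{ik}$ for the eigenvalues on piece $i$, and $s_i=t_{i+1}-t_i$. Then
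\begin{equation}
u_{i+1,k}=v_{ik}\,e^{\lambda_{ik}s_i}.\label{uv}
\end{equation}

\emph{Step 1: the durations $s_i$ are linearly independent over $\mathbb C$ modulo constants.} Assume this for $s_1,\dots,s_{m-1}$. The $5(m-1)$ functions $\lambda_{ik}s_i$, $i<m$, are then independent over $\mathbb Q$ modulo constants, and they depend only on $X_1$. By (\ref{axeq}) and (\ref{uv}), the field
\[
\mathcal L=\mathbb C(X_1,\dots,X_m,s_1,\dots,s_{m-1})
\]
has transcendence degree at least $5m-1$. It has $5m-1$ generators, so they are algebraically independent.

Suppose that $s_m=\gamma_0+\sum_{1\le i<m}\gamma_is_i$. Let $V$ consist of the constants plus the rational combinations of the $\lambda_{ik}s_i$, $i<m$. Choose $f_1,\dots,f_J\in\mathcal L$ representing a basis of the free abelian group generated by the five functions $\lambda_{mk}s_m$ modulo $V$. By (\ref{axeq}), the $e^{f_l}$ are algebraically independent over $\mathcal L$.

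By (\ref{uv}), each $u_{m+1,k}$ is a Laurent monomial in the $e^{f_l}$ times an element algebraic over $\mathcal L$. In the identity $\sum_ku_{m+1,k}=\zeta$, any nontrivial monomial would produce a vanishing subsum, contrary to (a). Hence every $\lambda_{mk}s_m$ lies in $V$. That is,
\[
\gamma_i\lambda_{mk}=\sum_lr^{(i)}_{kl}\lambda_{il}\qquad(1\le i<m)
\]
with rational matrices $r^{(i)}$. By nonresonance, $r^{(i)}$ is zero if $\gamma_i=0$ and invertible otherwise.

If $\gamma_i=0$ for all $i\ge1$, then $s_m=\gamma_0>0$. By (a) and (\ref{uv}), all five numbers $e^{\lambda_{mk}\gamma_0}$ are equal. The differences of the $\lambda_{mk}$ are then commensurable, contradicting nonresonance.

Otherwise let $i\ge1$ be the first index with $\gamma_i\ne0$. Work near a point where no modal coordinate vanishes, and choose local branches of the rational powers. Equation (\ref{uv}) gives
\[
u_{m+1,k}=B_k(X_i)\,E_k(X_{i+1},\dots,X_m),\qquad B_k=\prod_lv_{il}^{-r^{(i)}_{kl}},
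\]
where $E_k$ depends on $X_m$ through the factor $v_{mk}\prod_lu_{ml}^{r^{(m-1)}_{kl}}$.

The relation $\sum_kB_kE_k=\zeta$ is algebraic, and $X_i,\dots,X_m$ are algebraically independent. It therefore persists when these points vary independently. Since $r^{(i)}$ is invertible, the differential of $B=(B_1,\dots,B_5)$ has complex rank four. The image of $B$ thus lies in at most one affine hyperplane. As $\zeta\ne0$, the vector $(E_1,\dots,E_5)$ must be constant. But by (b) and unique factorization, its dependence on $X_m$ is nonconstant. This contradiction completes the induction.

\emph{Step 2.} Moving $X$ along the flow changes $t_1$ but none of the $s_i$. Hence $t_1,\dots,t_n$ are also linearly independent over $\mathbb C$ modulo constants. The ten eigenvalues span a rational space of dimension $10-\epsilon$, with $\epsilon\in\{0,1\}$. For each eigenvalue $\lambda$, the function $e^{\lambda t_i}$ is a modal coordinate of $X_i$ divided by the same coordinate of $C_{i-1}$ or $C_i$. Applying (\ref{axeq}) with $Y=C_0$ gives
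\[
\mathrm{trdeg}_{\mathbb C}\,\mathbb C(C_0,\dots,C_n,X_1,\dots,X_n,t_1,\dots,t_n)\ge(10-\epsilon)n+5 .
\]

If $\epsilon=1$, the integer relation among the eigenvalues equates a nontrivial Laurent monomial in $u_{ik},v_{ik}$ to a rational function of $C_{i-1},C_i$. By (b), this monomial is a nonconstant function of $X_i$. In either case, then, each pair $(X_i,t_i)$ contributes at most $5-\epsilon$ to the transcendence degree over $\mathbb C(C_0,\dots,C_n)$. That field therefore has transcendence degree at least $5n+5$. \eop

\section{COUPLED CIRCUITS: EXACT LAG AND ANTICIPATING SYNCHRONIZATIONS}

\subsection{Dynamical systems}

Using the coordinates (\ref{coords}), define for a gain $\kappa\ge1$ the linear form
\[
\ell_\kappa(X)=\alpha^{-3}\left(\kappa^5q_0+5\kappa^4q_1+10\kappa^3q_2+10\kappa^2q_3+5\kappa q_4\right).
\]
Given a compact $\Gamma\subset G(\tau)$, choose bounded open convex polytopes $\Pi_j$, possibly empty, with
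\[
\Gamma\cap G_j(\tau)\subset\Pi_j,\qquad\overline\Pi_j\subset G_j(\tau).
\]
They exist by convexity: cover $\Gamma\cap G_j$ by finitely many small cubes in $G_j$ and take the convex hull. Each face corresponds to one comparator.

\noindent(a) Drive system: $X^0=X$ obeys Eq.~(\ref{circuit}) with $I=0$.

\noindent(b) Response systems: for $m=1,\dots,N$, the state $X^m$ obeys Eq.~(\ref{circuit}) with the same parameters and
\begin{equation}
I_m=\begin{cases}\ell_{\kappa_m}\!\left(L_j^\tau(X^{m-1})\right)-\ell_{\kappa_m}(X^m),&X^{m-1}\in\Pi_j,\\[2pt]
0,&X^{m-1}\notin\bigcup_j\Pi_j.\end{cases}\label{coupling}
\end{equation}
All variables are taken at the present time. The shift $\tau$ enters only through constant weights and thresholds. By (\ref{affine}), $X^m(t)=X(t+m\tau)$ is an exact solution for every drive trajectory, and on it all the currents $I_m$ vanish.

\subsection{Chaos synchronization}

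\begin{theorem}\label{main}
Let the drive be $\tau$-recurrent, let $N\ge1$ and let $r>0$. If $\kappa_1,\dots,\kappa_N$ are chosen successively large enough, then for all initial states of the responses
\[
X^m(t)-X(t+m\tau)=O(e^{-rt}),\qquad m=1,\dots,N.
\]
The gains depend on the drive trajectory only through $\Gamma$, $\rho$ and a bound for $|X|$. In particular, this applies for $|\tau|<T(\Lambda)$ in the setting of Lemma~\ref{res}(i). At the values (\ref{values}) it applies to every bounded drive trajectory for $|\tau|<\pi/1.2$.
\end{theorem}

\pf We show by induction that stage $m$ converges at rate $r+N-m$, and that its switch eventually acts a bounded number of times per unit time. Assume this for the preceding stages. The equation for $X^m$ is measurable in time and globally Lipschitz in $X^m$, so its solution exists and is unique.

\emph{Number of switchings.} For large $t$, the states $X^0,\dots,X^{m-1}$ lie in a fixed ball and have bounded speeds. Choose $\eta$ so small that any of them that touches $\overline\Pi_j$ during a window of length $\eta$ remains in $\mathcal R_j$ throughout the window. The earlier switches divide such a window into a bounded number of intervals.

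Take one of these intervals on which $X^{m-1}$ touches some $\overline\Pi_j$. Then $X^{m-1}$ stays in one linear region. If its own input is connected, so does $X^{m-2}$, and so on back to the first open switch or to the drive. These circuits together obey an affine system with constant coefficients, taken from a finite list.

The affine function defining a face of $\Pi_j$ therefore satisfies, along $X^{m-1}$, a homogeneous linear equation of order $d\le5m+1$, again from a finite list. For small $\eta$ it either vanishes identically or has fewer than $d$ zeros. Indeed, with $d$ zeros Rolle's theorem gives $\max|f^{(i)}|\le\eta\max|f^{(i+1)}|$ for all $i<d$, and the equation then forces $f=0$. Thus, for large $s$, switch $m$ is closed on at most $\nu(t-s+1)$ intervals in $[s,t]$. The constant $\nu$ does not depend on $\kappa_m$.

\emph{Error equation.} Write $\kappa=\kappa_m$ and $e(t)=q_0(X^m(t))-q_0(X(t+m\tau))$. For large $t$, the condition $X^{m-1}(t)\in\Pi_j$ implies $X(t+(m-1)\tau)\in G_j(\tau)$. The difference quotients of $g$ lie between $a$ and $b$, and $Q$ has leading coefficient $\alpha^{-3}$. Equations (\ref{scalar}), (\ref{affine}) and (\ref{coupling}) therefore give
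\begin{equation}
e^{(5)}=\sum_{i=0}^4\Big[d_i(t)-\sigma(t)\binom5i\kappa^{5-i}\Big]e^{(i)}+f_m(t).\label{error}
\end{equation}
Here $\sigma\in\{0,1\}$ is the state of the switch, and the $d_i$ are bounded independently of $\kappa$. The forcing $f_m$ is bounded by a constant times the error of stage $m-1$, and $f_1=0$.

Consider the homogeneous equation for $\mathbf e=(e,\dots,e^{(4)})$. Below, $c\ge1$ is a constant independent of $\kappa$. While the switch is open for a time $t$, $|\mathbf e|$ grows by at most $e^{ct}$.

While it is closed, the scaled variables $\varepsilon_i=\kappa^{-i}e^{(i)}$ satisfy $\dot\varepsilon=\kappa\mathsf H\varepsilon+O(|\varepsilon|)$, uniformly in $\kappa\ge1$. Here $\mathsf H$ is the companion matrix of $(s+1)^5$, so $\|e^{\mathsf Ht}\|\le\mathrm{const}\,e^{-t/2}$. Since $|\varepsilon|\le|\mathbf e|\le\kappa^4|\varepsilon|$, Gronwall's inequality shows that $|\mathbf e|$ is multiplied by at most $c\kappa^4e^{(c-\kappa/2)t}$.

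The transition matrix consequently obeys
\begin{equation}
\|\Psi(t,s)\|\le(c\kappa^4)^{\nu(t-s+1)}\exp\Big[c(t-s)-\frac\kappa2\int_s^t\sigma\Big].\label{transition}
\end{equation}
For large times the switch is closed whenever $X(t+(m-1)\tau)\in\Gamma$. Hence $\int_s^t\sigma\ge\rho(t-s)-o(t)$. Choose $\kappa$ so that
\begin{equation}
\tfrac12\rho\kappa-c-\nu\ln(c\kappa^4)>r+N,\label{gain}
\end{equation}
which holds for all large $\kappa$. Then $\|\Psi(t,s)\|\le e^{o(t)}e^{-(r+N)(t-s)}$. Since $f_m=O(e^{-(r+N-m+1)t})$, variation of constants gives $\mathbf e=O(e^{-(r+N-m)t})$. By (\ref{coords}), the same holds for the full state error. \eop

Positive, zero and negative $\tau$ give anticipating, complete and lag synchronization, respectively. All five variables converge with no amplitude rescaling. In particular, the similarity function~\cite{rosenblum} of a single response $\omega'$,
\[
S^2(\tau)=\frac{\langle[\omega'(t-\tau)-\omega(t)]^2\rangle}{[\langle\omega^2\rangle\langle\omega'^2\rangle]^{1/2}},
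\]
is exactly zero. At the values (\ref{values}), one response covers every shift up to $159\,\mu$s. The approximate lead and lag in Ref.~\cite{srini12} were $15.25\,\mu$s and $4.76\,\mu$s. A chain attains any prescribed shift.

For $N=1$ in the setting of Lemma~\ref{res}(ii), the decay in (\ref{transition}) is uniform in $s$. A bounded additive disturbance in the response or the transmitted sum therefore causes an asymptotic error at most proportional to its size.

The estimate (\ref{transition}) also applies to the variational equation of the synchronized state, so its conditional Lyapunov exponents are negative. That equation is unchanged if each switch is replaced by a limiter whose level is a continuous piecewise linear function, positive exactly on $\Pi_j$. Linear stability is thus attainable with a Lipschitz coupling as well.

\subsection{The largest time shift}

Now allow $N$ identical responses to be connected in any pattern and through any of their variables:
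\begin{equation}
\dot X=F(X),\qquad\dot X^m=F(X^m)+K_m(X,X^1,\dots,X^N).\label{network}
\end{equation}
We require only that $K=(K_1,\dots,K_N)$ be semialgebraic, meaning that its graph is described by finitely many polynomial equations and inequalities. This includes (\ref{coupling}), and any memoryless coupling built from finitely many ideal resistors, amplifiers, diodes, comparators, switches and multipliers.

As usual, conditional exponents are the growth rates of solutions of the variational equation with the drive held fixed. We understand that equation through directional derivatives at almost every time.

\begin{theorem}\label{limit}
Let the circuit be nonresonant, as it is at the values (\ref{values}). Fix a semialgebraic $K$, a compact invariant set $\Lambda$, and shifts $\tau_1,\dots,\tau_N$ with
\[
\max_m|\tau_m|>N\,\overline T(\Lambda).
\]
For Lebesgue almost every $X(0)$ attracted to $\Lambda$, the following holds. If $X^m(t)=X(t+\tau_m)$ solves (\ref{network}) for all large $t$, then its largest conditional Lyapunov exponent is at least the largest Lyapunov exponent of the drive.
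\end{theorem}

\pf Put $\tau_0=0$. For almost every state, the trajectory meets $z=\pm1$ only transversally and not at any of the times $\tau_m$. Indeed, the exceptions lie on flow images of the planes or on the flow-out of the three-dimensional tangency sets.

Near such a state, apply Lemma~\ref{indep} to the segment from $\min\tau_m$ to $\max\tau_m$. Each $\phi_{\tau_m}(X)$ is a fixed affine function of one integration constant $C_{i(m)}$. The condition $K=0$ thus defines a semialgebraic set $Z$ in the space of $(C_0,\dots,C_n)$.

The boundary of $Z$ lies in the zero set of a nonzero polynomial. By Lemma~\ref{indep}, this polynomial is a nonzero analytic function of $X$. Hence almost every state is \emph{good}, in the sense that its constants avoid the boundary of $Z$. The flow preserves null sets. By Fubini's theorem, for almost every $X(0)$ the state $X(t)$ is good for almost every $t$.

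Take such a trajectory attracted to $\Lambda$, and suppose that its shifts solve (\ref{network}). Since the circuits are identical, $K=0$ along this solution for almost all large $t$. At the good times among these, the constants lie in the interior of $Z$.

When the $N+1$ shifts are ordered, two consecutive ones differ by more than $\overline T(\Lambda)$. Let $\mathcal S$ be the set of indices separated from $\tau_0$ by this gap. For all large $t$, the trajectory through $X(t)$ changes region within the gap. Otherwise a limit of such segments would lie in $\Lambda$ and in one closed region, contradicting the definition of $\overline T$.

Consequently no constant $C_i$ is shared between $\mathcal S$ and its complement. We may perturb the constants belonging to $\mathcal S$, keep the others fixed, and remain in $Z$.

Choose any vector $v$, and let $\widetilde X_\varepsilon(t)=\phi_t(X(0)+\varepsilon v)$. Define
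\[
Y^m_\varepsilon(t)=\begin{cases}\widetilde X_\varepsilon(t+\tau_m),&m\in\mathcal S,\\ X(t+\tau_m),&m\notin\mathcal S.\end{cases}
\]
For almost every large $t$, we have shown that $K(Y_\varepsilon(t))=0$ once $|\varepsilon|$ is small enough. Differentiating at $\varepsilon=0$ gives a solution of the conditional variational equation. Its components are $D\phi_{t+\tau_m}(X(0))v$ for $m\in\mathcal S$ and zero otherwise. It has the same exponential growth rate as the drive's tangent vector $D\phi_t(X(0))v$. Since $v$ is arbitrary, the claim follows. \eop

For locally Lipschitz $K$, this variational solution is the derivative of a family of true solutions. To see this, note that dominated convergence makes the integral of $|K(Y_\varepsilon)|$ over a finite interval $o(\varepsilon)$, and apply Gronwall's inequality.

The two theorems can now be combined. Suppose that a set of initial states of positive volume is attracted to $\Lambda$, has time averages as in Lemma~\ref{res}(i), and has a positive Lyapunov exponent. Suppose also that the circuit is nonresonant and $T=\overline T<\infty$. Then $N$ identical responses can be held in a linearly stable, exactly shifted state with largest shift $|\tau|$ if $|\tau|<NT$, and cannot if $|\tau|>NT$. Unless $|\tau|/T$ is an integer, the least number of responses is
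\begin{equation}
N_{\min}=\lfloor|\tau|/T\rfloor+1 .
\end{equation}
The one-wire chain (\ref{coupling}), with a shift $\tau/N_{\min}$ per stage, attains it.

\section{SUMMARY AND CONCLUSION}

Identical RC phase-shift network based Chua's circuits admit exact and globally attracting anticipating, complete and lag synchronizations under an autonomous, memoryless coupling. For the published circuit, a single response covers all shifts $|\tau|<\pi/1.2$, for every bounded motion of the drive. In general, each response contributes up to the longest residence time in a linear region. For a nonresonant chaotic drive, and apart from the tangency case, additional wires, mutual feedback or multipliers cannot increase this contribution.

These are theorems about the ideal circuit equations, and no experiment or simulation is reported. The gains required by (\ref{gain}) may be large. For negative $\tau$, the matrix $e^{A_j\tau}$ amplifies the fast RC modes, so long lags call for very precise weights. The limit in Theorem~\ref{limit} concerns linear stability of exact solutions for typical drive states. It does not restrict approximate schemes or those containing clocks, delays or dissimilar dynamical elements. Determining the smallest practical gains and component tolerances is the natural next step.

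\end{document}
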